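\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cW}{{\mathcal W}}

\begin{document}

\title{Initial data for Killing-Yano forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the initial data for the Einstein vacuum equations whose
development carries a Killing-Yano $p$-form, in all dimensions, for any
cosmological constant, and for all $p\not=2$. The exception is genuine. In
dimension at least six, colliding plane waves show that neither Killing-Yano
nor conformal Killing-Yano $2$-forms can be characterised by differential
equations on a Cauchy hypersurface.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

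Let $(M,g)$ be a globally hyperbolic Einstein manifold of dimension $n\geq4$
and let $\Sigma$ be a smooth spacelike Cauchy hypersurface. The metric is
determined by the first and second fundamental forms of~$\Sigma$, and one would
like to read off its symmetries from these data without solving the Einstein
equations. For Killing fields this is classical~\cite{Coll,Moncrief}: they
correspond to the solutions of a linear system on~$\Sigma$, known as
{\em Killing initial data\/}~\cite{BC}.

A $p$-form is called {\em Killing-Yano\/} when
\begin{equation}\label{KY}
\nabla_a\omega_{bc\cdots d}=\nabla_{[a}\omega_{bc\cdots d]}.
\end{equation}
For $p=1$ this is the Killing equation. For $p\geq2$ these forms are the
{\em hidden symmetries\/} responsible for Carter's constant and for
the integrability of geodesic motion around rotating black holes in all
dimensions~\cite{FKK}. If we also allow a pure trace term on the right
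of~(\ref{KY}), we obtain the {\em conformal Killing-Yano\/} forms. The Hodge
star exchanges Killing-Yano $p$-forms with closed conformal Killing-Yano
$(n-p)$-forms.

Garc\'{\i}a-Parrado and Khavkine~\cite{GK1} asked which other geometric
equations admit an analogue of Killing initial data. The known examples include
Killing spinors in dimension four~\cite{GV}, conformal Killing
fields~\cite{GK1} and, recently, unit Killing fields~\cite{KM}. The closest to
our subject is~\cite{GK2}. There, an exhaustive search produces a
{\em propagation identity}, and hence initial data equations, for closed
conformal Killing-Yano $2$-forms, that is to say for~(\ref{KY}) with $p=n-2$.
Dimension four needs a separate argument in~\cite{GK2}, and only in that
dimension are conformal Killing-Yano $2$-forms treated without assuming them
closed.

In this article we treat all degrees. The answer to whether (\ref{KY}) has
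initial data equations is as follows.
\begin{center}
\begin{tabular}{ll}
$p\not=2$, any $n$&yes (Theorem~\ref{KYID}),\\
$p=2$, $n=4$&yes (by~\cite{GK2}),\\
$p=2$, $n\geq6$&no (Theorem~\ref{six} and Corollary~\ref{no_KYID}).
\end{tabular}
\end{center}
The new cases in the first line are $3\leq p\leq n-3$. The counterexample in
the last line also applies to conformal Killing-Yano $2$-forms, so the
four-dimensional theorem of~\cite{GK2} for these forms has no analogue in
dimension six or more. One Lorentzian case of (\ref{KY}) is left undecided,
namely $p=2$ and $n=5$. Here we show that propagation fails in signature
$(3,2)$ (Theorem~\ref{five}).

In \S\ref{prolongation} we recall the prolongation of~(\ref{KY}) and its
integrability conditions, which are known~\cite{Batista,Semmelmann}. In
\S\ref{propagation} we follow the usual strategy~\cite{Coll,GK1} of extending
$\omega$ by a wave equation and seeking a second wave equation for the failure
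of~(\ref{KY}). The difficulty is a term involving the derivative of the Weyl
tensor. We find that this term also occurs in the derivative of an algebraic
integrability condition, with a coefficient proportional to $p-2$, and this
allows us to close the system. The counterexamples are in~\S\ref{two_forms}.
They use the familiar colliding plane waves~\cite{GKK,KP,Szekeres}, whose
construction is recalled in an appendix~\S\ref{appendix}.

\section{Prolongation}\label{prolongation}

\subsection{Curvature acting on forms}
For the moment, $g$ is an Einstein metric of any signature. Our conventions are
$$(\nabla_a\nabla_b-\nabla_b\nabla_a)X_c=R_{abcd}X^d,\qquad
R_{abcd}=W_{abcd}+k(g_{ac}g_{bd}-g_{ad}g_{bc}),$$
where $k$ is constant. The Weyl tensor satisfies $\nabla_{[a}W_{bc]de}=0$ and
$\nabla^aW_{abcd}=0$. We suppress the indices of differential forms and write
$\eps_a$ and $\iota_a$ for exterior and interior multiplication. Thus
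$\eps_a\iota_b+\iota_b\eps_a=g_{ab}$, and $\eps^a\iota_a$ multiplies a form by
its degree. Set
$$d=\eps^a\nabla_a,\qquad\partial=\iota^a\nabla_a,\qquad
\Box=\nabla^a\nabla_a.$$
We also apply these operators to forms with a spare index. Such an index is
differentiated covariantly but is not seen by $\eps_a$ or~$\iota_a$. On
ordinary forms $d^2=0=\partial^2$, and $\nabla_a\nabla_b-\nabla_b\nabla_a$
acts by
$$\cR_{ab}=\cW_{ab}+k(\eps_a\iota_b-\eps_b\iota_a),\quad\mbox{where}\enskip
\cW_{ab}=W_{abcd}\,\eps^c\iota^d.$$
We shall need the algebraic operators
$$\Theta=\tfrac14W_{abcd}\,\eps^a\eps^b\iota^c\iota^d,\qquad
T_b=\iota_b\Theta-\Theta\iota_b=\tfrac12W_{bcde}\,\eps^c\iota^d\iota^e.$$
We write $\Theta_a$ for the operator obtained from $\Theta$ by replacing $W$
with $\nabla_aW$.

\begin{lemma}\label{algebra}
On forms of any degree,
\begin{gather}
\iota^a\cW_{ab}=\cW_{ab}\iota^a=T_b,\qquad\eps^aT_a=2\Theta,\qquad
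\iota^a\Theta\iota_a=0,\label{first}\\
\eps^a\Theta_a=0,\qquad\iota^a\Theta_a=0,\qquad
\eps^a(\nabla_aT_b)=\Theta_b.\label{second}
\end{gather}
On $(p+1)$-forms,
\begin{equation}\label{third}
\eps^a\Theta\iota_a=(p-1)\Theta,\qquad\eps^aT_b\iota_a=-(p-1)T_b.
\end{equation}
\end{lemma}
\begin{proof}
As $W$ is trace-free, $\iota^a\cW_{ab}$ and $\cW_{ab}\iota^a$ both equal
$W_{abcd}\eps^c\iota^d\iota^a$. This is $T_b$ because
$W_{abcd}-W_{dbca}=W_{bcda}$. The formula for $\eps^aT_a$ is immediate, and
$\iota^a\Theta\iota_a=T^a\iota_a$ vanishes by the first Bianchi identity.

The second Bianchi identity gives $\eps^a\Theta_a=0$ and $\Theta_a\iota^a=0$.
Since $W$ is divergence-free,
$\iota^a\Theta_a=\Theta_a\iota^a+\nabla^aT_a=0$. Also,
$\eps^a(\iota_b\Theta_a-\Theta_a\iota_b)
=\Theta_b-\iota_b\eps^a\Theta_a-\eps^a\Theta_a\iota_b=\Theta_b$.

For (\ref{third}), move $\eps^a$ and $\iota_a$ inwards until they are adjacent.
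This produces no sign for $\Theta$ and one sign for~$T_b$. The operator
$\eps^a\iota_a$ then acts on a form of degree $p-1$.
\end{proof}

On $p$-forms it follows that
\begin{equation}\label{weitzenboeck}
\iota^a\cR_{ab}=T_b+k(n-p)\iota_b,\qquad
d\partial+\partial d=\Box-\eps^b\iota^a\cR_{ab}=\Box-2\Theta-kp(n-p).
\end{equation}

\subsection{The Killing-Yano connection}
For any $p$-form $\omega$, with $1\leq p\leq n-1$, let
$$\nu=\tfrac1{p+1}d\omega,\qquad E_b=\nabla_b\omega-\iota_b\nu,\qquad
\eta=\partial\omega=\iota^bE_b.$$
Then (\ref{KY}) says that $E_b=0$. Commuting derivatives, we find
\begin{equation}\label{dE}
dE_b=p\nabla_b\nu+\eps^a\cR_{ab}\omega.
\end{equation}
Hence Killing-Yano forms correspond to parallel sections of
$\Lambda^p\oplus\Lambda^{p+1}$ for the connection
\begin{equation}\label{connection}
D_b\begin{bmatrix}\omega\\ \nu\end{bmatrix}
=\begin{bmatrix}\nabla_b\omega-\iota_b\nu\\[2pt]
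\nabla_b\nu+\frac1p\eps^a\cR_{ab}\omega\end{bmatrix}.
\end{equation}
Two further ingredients are the wave equation
\begin{equation}\label{wave}
\Box\omega=-\tfrac2p\Theta\omega-k(n-p)\omega
\end{equation}
and the following contraction of $\omega$ with the Weyl tensor:
\begin{equation}\label{Gamma}
\Gamma_b=T_b\omega-\tfrac2p\iota_b\Theta\omega.
\end{equation}

\begin{lemma}\label{divergences}
At any point where \eqref{wave} holds,
\begin{equation}\label{divE}
\nabla^bE_b=\tfrac1{p+1}d\eta\quad\mbox{and}\quad
\partial E_b=\Gamma_b+\nabla_b\eta-\tfrac1{p+1}\iota_bd\eta.
\end{equation}
At any point where $E_b$ and $\nabla_aE_b$ vanish, \eqref{wave} holds and
$\Gamma_b=0$.
\end{lemma}
\begin{proof}
For any $\omega$, the definitions and (\ref{weitzenboeck}) give
\begin{align*}
\nabla^bE_b&=\Box\omega-\partial\nu,\\
\partial E_b&=\nabla_b\eta+T_b\omega+k(n-p)\iota_b\omega+\iota_b\partial\nu,\\
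(p+1)\partial\nu&=\Box\omega-2\Theta\omega-kp(n-p)\omega-d\eta.
\end{align*}
By the last line, (\ref{wave}) is equivalent to
$\partial\nu=\Box\omega-\frac1{p+1}d\eta$. Substituting this into the first two
lines gives~(\ref{divE}). Where $\nabla_aE_b=0$ we have $d\eta=0$ and
$\partial\nu=\Box\omega$. So (\ref{wave}) holds there, and (\ref{divE}) shows
that $\Gamma_b=0$.
\end{proof}

\section{Propagation}\label{propagation}

\subsection{A propagation identity}
Let us write $\equiv$ for equality modulo terms of the form $L(E)$, where $L$
is a smooth bundle homomorphism depending only on~$g$. We write $\approx$ when
terms $L(\nabla E)$ are also allowed. For example,
$\nabla_b\omega\equiv\iota_b\nu$ and $\eta\equiv0$. For solutions of
(\ref{wave}), we have $\Gamma_b\approx0$ by~(\ref{divE}).

\begin{thm}\label{identity}
On an Einstein manifold, every solution of \eqref{wave} satisfies
\begin{equation}\label{system}
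\Box\eta\equiv0,\qquad(p-2)\,\Box E_b+2\,d\Gamma_b\equiv0,\qquad
\Box\Gamma_b\approx0.
\end{equation}
\end{thm}
\begin{proof}
By Lemma~\ref{algebra},
\begin{equation}\label{coclosed}
\partial(\Theta\omega)\equiv\iota^a\Theta_a\omega+\iota^a\Theta\iota_a\nu=0.
\end{equation}
By (\ref{weitzenboeck}) and~(\ref{wave}), the form
$(d\partial+\partial d)\omega$ is a constant linear combination of
$\Theta\omega$ and~$\omega$. Applying $\partial$ gives
$\partial d\eta\equiv0$. Since $\partial\eta=0$, it follows that
$\Box\eta\equiv0$.

For the second equation, we shall show that both terms are multiples of
$$Z_b=\Theta_b\omega+2\Theta\iota_b\nu-(p-1)T_b\nu.$$
Let $X_b=\Box\nabla_b\omega$. Since $\nu=\frac1{p+1}\eps^c\nabla_c\omega$, we
have
\begin{equation}\label{projection}
\Box E_b=X_b-\tfrac1{p+1}\iota_b\eps^cX_c.
\end{equation}
Commuting derivatives and using $\nabla^a\cR_{ab}=0$, we find
$$X_b=\nabla_b\Box\omega+2\cR_{ab}\nabla^a\omega+(n-1)k\nabla_b\omega.$$
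Now use (\ref{wave}) and~(\ref{first}), together with
$(\eps_a\iota_b-\eps_b\iota_a)\iota^a\nu=-p\,\iota_b\nu$. The result is
$$X_b\equiv-\tfrac2p(\Theta_b\omega+\Theta\iota_b\nu)+2T_b\nu+C\iota_b\nu$$
for a constant~$C$. The last term does not contribute to~(\ref{projection}). By
Lemma~\ref{algebra}, the others contribute
$$-\tfrac2p(p-1)\Theta\nu+4\Theta\nu=\tfrac{2(p+1)}p\Theta\nu$$
to $\eps^cX_c$. As $\iota_b\Theta=\Theta\iota_b+T_b$, we conclude that
\begin{equation}\label{boxE}
\Box E_b\equiv-\tfrac2p\big(\Theta_b\omega+\Theta\iota_b\nu
+\iota_b\Theta\nu\big)+2T_b\nu=-\tfrac2pZ_b.
\end{equation}
On the other hand, (\ref{second}) and (\ref{third}) give
\begin{align*}
d(T_b\omega)&\equiv\Theta_b\omega-(p-1)T_b\nu,\\
d(\iota_b\Theta\omega)=\nabla_b(\Theta\omega)-\iota_bd(\Theta\omega)
&\equiv\Theta_b\omega+\Theta\iota_b\nu-(p-1)\iota_b\Theta\nu\\
&=\Theta_b\omega-(p-2)\Theta\iota_b\nu-(p-1)T_b\nu.
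\end{align*}
Therefore
\begin{equation}\label{dGamma}
d\Gamma_b\equiv\tfrac{p-2}pZ_b,
\end{equation}
and the second equation follows from (\ref{boxE}) and~(\ref{dGamma}).

For the third equation, write
$\Gamma_b=(1-\frac2p)\iota_b\Theta\omega-\Theta\iota_b\omega$. Then
(\ref{coclosed}) and
$$\partial(\Theta\iota_b\omega)\equiv
\iota^a\Theta_a\iota_b\omega-\iota^a\Theta\iota_a\iota_b\nu=0$$
show that $\partial\Gamma_b\equiv0$. The operators $\Box$ and
$d\partial+\partial d$ differ by curvature terms, and $\Gamma_b\approx0$. Hence
$$\Box\Gamma_b\approx\partial d\Gamma_b
\approx-\tfrac{p-2}2\,\partial\Box E_b\approx-\tfrac{p-2}2\,\Box\partial E_b.$$
Since $\Box\nabla_a\eta\approx\nabla_a\Box\eta\approx0$, it follows from
(\ref{divE}) that $\Box\partial E_b\approx\Box\Gamma_b$. Thus
$\frac p2\Box\Gamma_b\approx0$.
\end{proof}

\subsection{Initial data}
Now suppose that $(M,g)$ is Lorentzian and globally hyperbolic, with smooth
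spacelike Cauchy hypersurface~$\Sigma$. A linear system is
{\em normally hyperbolic\/} if it has the form $\Box+{}$terms of order at most
one. For such a system, smooth Cauchy data on $\Sigma$ determine a unique
smooth solution on~$M$. (This is in~\cite[\S3.2]{BGP} for compactly supported
data. The general case follows by finite propagation speed and a partition of
unity.)

\begin{thm}\label{KYID}
Let $(M,g)$ be a globally hyperbolic Einstein manifold and let
$1\leq p\leq n-1$ with $p\not=2$. Then
$\omega\mapsto(\omega,\frac1{p+1}d\omega)|_\Sigma$ is an isomorphism from the
space of Killing-Yano $p$-forms on $M$ onto the space of sections
$(\omega,\nu)$ of $(\Lambda^p\oplus\Lambda^{p+1})|_\Sigma$ such that
\begin{itemize}
\item $(\omega,\nu)$ is parallel along $\Sigma$ for the
connection~\eqref{connection},
\item $T_b\omega=\frac2p\iota_b\Theta\omega$ at every point of\/~$\Sigma$.
\end{itemize}
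\end{thm}
\begin{proof}
The two conditions are necessary by (\ref{dE}) and Lemma~\ref{divergences}. The
map is injective because a parallel section is determined by its restriction
to~$\Sigma$.

For surjectivity, let $N^a$ be a unit normal to~$\Sigma$. Write $\eps_N$ and
$\iota_N$ for the corresponding multiplications, so that
$\eps_N\iota_N+\iota_N\eps_N=-1$. Given $(\omega,\nu)$ satisfying the two
conditions, extend $\omega$ to $M$ as the solution of (\ref{wave}) with
$N^a\nabla_a\omega=\iota_N\nu$ on~$\Sigma$. Then $\nabla_b\omega=\iota_b\nu$ on
$\Sigma$ in all directions. So the given $\nu$ agrees with $\frac1{p+1}d\omega$
there, and $E_b$ and $\Gamma_b$ vanish on~$\Sigma$. We must show that their
normal derivatives vanish too.

On $\Sigma$ we may write $\nabla_aE_b=N_ae_b$. Then $\nabla_a\eta=N_a\theta$,
where $\theta=\iota^be_b$. For $X^b$ tangent to~$\Sigma$, put $e_X=X^be_b$. By
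(\ref{dE}) and the first condition, $\eps_Ne_X=0$. By~(\ref{divE}),
$\iota_Ne_X=\frac1{p+1}\eps_N\iota_X\theta$. Therefore
$$-e_X=\iota_N\eps_Ne_X+\eps_N\iota_Ne_X=0.$$
Thus $e_b=-N_be_N$ with $e_N=N^be_b$, and so $\theta=-\iota_Ne_N$. In
particular, $\iota_N\theta=0$. The first equation in (\ref{divE}) reads
$e_N=\frac1{p+1}\eps_N\theta$, whence $\theta=\frac1{p+1}\theta$. It follows
that $\theta=0$ and $e_b=0$.

We may now write $\nabla_a\nabla_cE_b=N_aN_cf_b$ on~$\Sigma$. By
(\ref{system}), $\Box\eta=0$ on~$\Sigma$. This says that $\iota^bf_b=0$, and so
$\nabla_a\nabla_c\eta=0$ there. Differentiating (\ref{divE}) then gives
$\nabla_a\Gamma_b=N_a\iota_Nf_b$, and the second equation of (\ref{system})
becomes
$$-(p-2)f_b+2\eps_N\iota_Nf_b=0.$$
Applying $\iota_N$ yields $-p\,\iota_Nf_b=0$. Hence $\nabla_a\Gamma_b=0$
on~$\Sigma$.

Finally, since $p\not=2$, the last two equations of (\ref{system}) form a
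homogeneous normally hyperbolic system for the pair $(E_b,\Gamma_b)$. Its
Cauchy data vanish, so $E_b=0$ throughout~$M$.
\end{proof}

\begin{cor}\label{first_order}
Under the same hypotheses, suppose that a $p$-form satisfies the Killing-Yano
equation and its first derivative at all points of\/~$\Sigma$. Then it has the
same $1$-jet along $\Sigma$ as a unique Killing-Yano form on~$M$. If $M$ is
oriented, the same is true of closed conformal Killing-Yano $q$-forms for
$1\leq q\leq n-1$ with $q\not=n-2$.
\end{cor}
\begin{proof}
The two conditions of Theorem~\ref{KYID} follow from (\ref{dE}) and
Lemma~\ref{divergences}. For the last statement, apply the Hodge star.
\end{proof}

\noindent{\bf Remarks}
\begin{itemize}
\item The conditions in Theorem~\ref{KYID} depend only on the initial data for
the metric. The two fundamental forms determine $\nabla$ in directions tangent
to~$\Sigma$. They also determine the whole of $R_{abcd}$ on~$\Sigma$, by the
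Gauss, Codazzi and Einstein equations.
\item For $p=1$ the second condition is vacuous, and we recover Killing initial
data.
\item A closed conformal Killing-Yano $2$-form is dual to a Killing-Yano form
of degree $n-2$. This degree is $2$ precisely when $n=4$, which accounts for
the exceptional r\^ole of that dimension in~\cite{GK2}.
\end{itemize}

\section{Killing-Yano two-forms}\label{two_forms}
When $p=2$, equation (\ref{dGamma}) gives no control over $Z_b$. We now show
that the theorem fails along with its proof.

\subsection{Colliding plane waves}
Let $m=n-2$ and consider metrics
\begin{equation}\label{metric}
g=-2e^\sigma du\,dv+\gamma_{ij}\,dx^idx^j,\qquad1\leq i,j\leq m,
\end{equation}
where $\sigma$ and the non-degenerate symmetric matrix $\gamma$ depend only on
$u$ and~$v$. Subscripts $u$ and $v$ on functions and matrices denote partial
derivatives. Put
$$P=\tfrac12\gamma^{-1}\gamma_u,\qquad Q=\tfrac12\gamma^{-1}\gamma_v.$$
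These matrices are self-adjoint with respect to~$\gamma$.

By a {\em profile\/} we mean a smooth curve $\gamma(s)$ of non-degenerate
symmetric matrices, defined near $s=0$ and constant for $s\leq0$, such that
$P=\frac12\gamma^{-1}\gamma'$ satisfies $\tr(P'+P^2)=0$. Taking
$\gamma=\gamma(u)$ and $\sigma=0$ in (\ref{metric}) then gives a Ricci-flat
plane wave. The following standard fact is proved in~\S\ref{appendix}.

\begin{lemma}\label{collision}
Let $\gamma_1$ and $\gamma_2$ be profiles with the same value $\gamma_0$ for
$s\leq0$. For some $a>0$ there is a smooth Ricci-flat metric \eqref{metric} on
$M=(-a,a)^2\times{\mathbb R}^m$ with
$$(\gamma,\sigma)=(\gamma_1(u),0)\enskip\mbox{for }v\leq0,\qquad
(\gamma,\sigma)=(\gamma_2(v),0)\enskip\mbox{for }u\leq0.$$
It satisfies
\begin{equation}\label{transport}
\begin{aligned}
Q_u&=-[P,Q]-\tfrac12(P\tr Q+Q\tr P),\\
P_v&=-[Q,P]-\tfrac12(P\tr Q+Q\tr P).
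\end{aligned}
\end{equation}
If $\gamma_0$ is positive definite, then $\Sigma=\{u+v=0\}$ is a Cauchy
hypersurface.
\end{lemma}

\subsection{Invariant two-forms}
Consider the $2$-forms that are invariant under translations in $x$ and under
$x\mapsto-x$. Their non-zero components are
\begin{equation}\label{form}
\omega_{uv}=\lambda e^\sigma,\qquad\omega_{ij}=(\gamma\Phi)_{ij},
\end{equation}
for a function $\lambda(u,v)$ and a matrix $\Phi(u,v)$ that is skew with
respect to~$\gamma$. We write $\{\;,\;\}$ for the anticommutator of matrices.

\begin{lemma}\label{invariant}
Suppose that $\lambda(0,0)=0$, or that $\tr P$ and $\tr Q$ vanish identically.
If the form \eqref{form} is conformal Killing-Yano, then $\lambda$ is constant
and
\begin{align}
[\Phi,P]&=2\lambda P,&\Phi_u+[P,\Phi]&=\tfrac12\{P,\Phi\},\label{u_eqs}\\
[\Phi,Q]&=-2\lambda Q,&\Phi_v+[Q,\Phi]&=\tfrac12\{Q,\Phi\}.\label{v_eqs}
\end{align}
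Conversely, these conditions imply that it is Killing-Yano.
\end{lemma}
\begin{proof}
The non-zero Christoffel symbols of (\ref{metric}), written with the upper
index first, are
$$(u;uu)=\sigma_u,\qquad(k;iu)=P^k{}_i,\qquad(v;ij)=e^{-\sigma}(\gamma P)_{ij},$$
and their counterparts with $u\leftrightarrow v$ and $P\leftrightarrow Q$.
Hence the non-zero components of $\nabla\omega$ are
$$\nabla_i\omega_{ju}=\big(\gamma(\lambda P+P\Phi)\big)_{ij},\qquad
\nabla_u\omega_{ij}=\big(\gamma(\Phi_u+[P,\Phi])\big)_{ij},\qquad
\nabla_u\omega_{uv}=\lambda_ue^\sigma,$$
and their counterparts, in which $\lambda$ changes sign. The conformal
Killing-Yano equation is
$$\nabla_a\omega_{bc}=\nabla_{[a}\omega_{bc]}+g_{ab}\xi_c-g_{ac}\xi_b,$$
and invariance forces $\xi=\alpha\,du+\beta\,dv$. The self-adjoint part of
$P\Phi$ is $\frac12[P,\Phi]$ and its skew part is $\frac12\{P,\Phi\}$. So the
equation amounts to
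$$\lambda P+\tfrac12[P,\Phi]=\alpha\,{\mathrm{Id}},\qquad
\Phi_u+[P,\Phi]=\tfrac12\{P,\Phi\},\qquad\lambda_u=\alpha,$$
and their counterparts. Taking traces gives $m\lambda_u=\lambda\tr P$, and
likewise $m\lambda_v=\lambda\tr Q$. Under either hypothesis, $\lambda$ is
therefore constant and $\xi=0$. This leaves (\ref{u_eqs}) and~(\ref{v_eqs}).
The converse follows from the same formul{\ae}.
\end{proof}

Now fix a constant $\lambda$ and two profiles as in Lemma~\ref{collision}.
Suppose that $\Phi_1(u)$ solves (\ref{u_eqs}) for $\gamma_1(u)$, that
$\Phi_2(v)$ solves (\ref{v_eqs}) for $\gamma_2(v)$, and that both equal the same
matrix $\Phi_0$ for non-positive arguments. Then
\begin{equation}\label{glued}
\omega_{uv}=\lambda e^\sigma,\qquad
\omega_{ij}=\big(\gamma_1(u)\Phi_1(u)+\gamma_2(v)\Phi_2(v)
-\gamma_0\Phi_0\big)_{ij}
\end{equation}
defines a smooth $2$-form on~$M$. It is Killing-Yano wherever $u\leq0$ or
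$v\leq0$, and in particular on $\{u+v\leq0\}$. The next lemma gives an
obstruction to continuing it through the collision.

\begin{lemma}\label{obstruction}
Suppose that $\lambda=0$, or that both profiles have constant determinant.
Suppose that $Q(0,v)/\kappa(v)\to Q_0$ as $v\downarrow0$, for some positive
function~$\kappa$. Let $Q_*(u)$ be the solution along $v=0$ of
\begin{equation}\label{Qstar}
Q_*'=-[P,Q_*]-\tfrac12(P\tr Q_*+Q_*\tr P),\qquad Q_*(0)=Q_0.
\end{equation}
If some conformal Killing-Yano form defined near the origin has the same
$2$-jet there as~\eqref{glued}, then
\begin{equation}\label{test}
[\Phi_1(u),Q_*(u)]=-2\lambda Q_*(u)\quad\mbox{for small }u\geq0.
\end{equation}
\end{lemma}
\begin{proof}
Let $\widetilde\omega$ be such a form, defined on the product $U$ of a square
and a ball centred at the origin. In any signature, conformal Killing-Yano
forms correspond to parallel sections of a connection, and the section is built
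from the $2$-jet of the form~\cite{GS,Semmelmann}. Hence
$\widetilde\omega=\omega$ on $U\cap\{u+v\leq0\}$.

The Lie derivatives of $\widetilde\omega$ along the $\partial/\partial x^i$ are
conformal Killing-Yano forms. So is the difference between $\widetilde\omega$
and its pullback under $x\mapsto-x$. All of these vanish on an open subset
of~$U$, and therefore on~$U$. Thus $\widetilde\omega$ has the
form~(\ref{form}).

If the profiles have constant determinant, then $\tr P=0$ on $v=0$ and
$\tr Q=0$ on $u=0$. The traces of (\ref{transport}) then show that $\tr P$ and
$\tr Q$ vanish identically. In either case Lemma~\ref{invariant} applies, and
the differential equation in (\ref{u_eqs}) gives $\Phi(u,0)=\Phi_1(u)$.

For fixed~$v$, the first equation of (\ref{transport}) is a homogeneous linear
ordinary differential equation for~$Q$, whose coefficients are continuous
in~$v$. Therefore $Q(u,v)/\kappa(v)\to Q_*(u)$ as $v\downarrow0$. Divide the
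first equation of (\ref{v_eqs}) by $\kappa(v)$ and take the limit.
\end{proof}

\subsection{Dimension at least six}

\begin{thm}\label{six}
For every $n\geq6$ there is a smooth, globally hyperbolic, Ricci-flat manifold
of dimension~$n$, with a spacelike Cauchy hypersurface $\Sigma$, a point
$o\in\Sigma$ and a smooth $2$-form~$\omega$, such that
\begin{itemize}
\item $\omega$ is Killing-Yano on $\Sigma$ and throughout its past,
\item no conformal Killing-Yano form defined near $o$ has the same $2$-jet at
$o$ as~$\omega$.
\end{itemize}
\end{thm}
\begin{proof}
Write ${\mathbb R}^m={\mathbb C}^2\oplus{\mathbb R}^{m-4}$ with its Euclidean
metric. Let $J$ act by multiplication by $i$ on the first summand and by zero
on the second. Let $\Pi_1$ and $\Pi_2$ be the orthogonal projections onto the
complex lines spanned by $(1,0)$ and $(1,1)$, respectively. Let $\Pi_j'$ be the
projection onto the perpendicular line in~${\mathbb C}^2$, and $\Pi_0$ the
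projection onto~${\mathbb R}^{m-4}$. Notice that $[\Pi_1,\Pi_2]\not=0$.

Take $\varphi(s)=e^{-1/s}$ for $s>0$ and $\varphi(s)=0$ for $s\leq0$. Let
$f_\pm$ solve $f_\pm''=\pm\varphi f_\pm$ with $f_\pm=1$ for $s\leq0$. For
$j=1,2$ set
$$\gamma_j=f_+^2\Pi_j+f_-^2\Pi_j'+\Pi_0,\qquad
\Phi_j=J(f_+\Pi_j+f_-\Pi_j').$$
The matrix $P=\frac12\gamma_j^{-1}\gamma_j'$ equals
$(f_+'/f_+)\Pi_j+(f_-'/f_-)\Pi_j'$. Hence
$\tr(P'+P^2)=2\varphi-2\varphi=0$, so $\gamma_j$ is a profile. Moreover $P$
commutes with~$\Phi_j$, and $\Phi_j'=P\Phi_j$. Thus (\ref{u_eqs}) and
(\ref{v_eqs}) hold with $\lambda=0$, and $\Phi_0=J$ for both waves. Take $M$
and $\Sigma$ from Lemma~\ref{collision}, take $\omega$ from~(\ref{glued}), and
let $o$ be the origin.

Since $f_\pm'(v)=\pm\int_0^v\varphi f_\pm$, we have $f_-'/f_+'\to-1$ as
$v\downarrow0$. So Lemma~\ref{obstruction} applies with $\kappa=f_+'$ and
$Q_0=\Pi_2-\Pi_2'$. If the second assertion were false, $Q_*(u)$ would commute
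with~$\Phi_1(u)$. For small $u>0$ we have $f_+>1>f_->0$, so that $\Pi_1$ is a
polynomial in
$$\Phi_1^2=-f_+^2\Pi_1-f_-^2\Pi_1'.$$
Hence $[\Pi_1,Q_*(u)]=0$. Letting $u\downarrow0$ gives
$[\Pi_1,\Pi_2-\Pi_2']=0$. But $\Pi_1$ also commutes with $\Pi_2+\Pi_2'$, so
$[\Pi_1,\Pi_2]=0$, a contradiction.
\end{proof}

\begin{cor}\label{no_KYID}
Let $n\geq6$. On Ricci-flat spacetimes, no condition on the jets of
$(g,\omega)$ at the points of\/~$\Sigma$, of finite or infinite order, is both
necessary and sufficient for the jets of the $2$-form $\omega$ along $\Sigma$
to be those of a Killing-Yano form near~$\Sigma$. The same holds for conformal
Killing-Yano $2$-forms.
\end{cor}
\begin{proof}
Consider the example just constructed. At each point of~$\Sigma$, the infinite
jet of $(g,\omega)$ agrees with that of one of the two plane waves together
with its globally defined Killing-Yano form. So every necessary condition is
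satisfied, although no extension exists.
\end{proof}

In particular, neither equation has a propagation identity in the sense
of~\cite[Proposition~2.1]{GK2}, since such an identity would supply a
condition of this kind.

\medskip\noindent{\bf Remark}\quad
There is an algebraic reason why this construction is confined to degree two.
The polarisations used above are symmetric matrices that can be moved from one
argument of $\omega$ to another: $\omega(Px,y)=\omega(x,Py)$. For the K\"ahler
form these are the Hermitian matrices, which need not commute. With a third
argument available, two such matrices satisfy
$$\omega(PQx,y,z,\ldots)=\omega(x,Py,Qz,\ldots)=\omega(QPx,y,z,\ldots),$$
so they commute if $\omega$ has no kernel. This is the skew counterpart of
Harrison's observation~\cite{Harrison} that a form of degree at least three has
a commutative centre.

\subsection{Dimension five}
A three-dimensional Euclidean space leaves no room for the construction above.
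If $\gamma$ is indefinite, however, we may use $\lambda\not=0$ instead.

\begin{thm}\label{five}
There is a smooth Ricci-flat metric \eqref{metric} of signature $(3,2)$ and a
smooth $2$-form~$\omega$, Killing-Yano on $\{u+v\leq0\}$, such that no
conformal Killing-Yano form defined near the origin has the same $2$-jet there
as~$\omega$.
\end{thm}
\begin{proof}
Let $e_{ij}$ be the $3\times3$ matrix units and
$\gamma_0=e_{13}+e_{22}+e_{31}$. With respect to~$\gamma_0$, the matrices
$A=e_{12}+e_{23}$ and $e_{13}$ are self-adjoint, whilst $B=e_{12}-e_{23}$ and
$H=e_{11}-e_{33}$ are skew. Choose a smooth function $t(s)$ with $t=0$ for
$s\leq0$ and $t'>0$ for $s>0$, and set
$$\widehat P=2t'(A-2te_{13}),\qquad\widehat\Phi=H+tB.$$
We have $[H,A]=A$, $[H,e_{13}]=[B,A]=2e_{13}$ and $\{A,H\}=B$. The brackets
$[B,e_{13}]$, $\{A,B\}$, $\{e_{13},H\}$ and $\{e_{13},B\}$ all vanish. Hence
$$[\widehat\Phi,\widehat P]=\widehat P,\qquad
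\widehat\Phi'=\tfrac12\{\widehat P,\widehat\Phi\}.$$
Let $F'=\widehat PF$ with $F={\mathrm{Id}}$ for $s\leq0$, and put
$\gamma_1=F^T\gamma_0F$ and $\Phi_1=F^{-1}\widehat\Phi F$. Then
$P=F^{-1}\widehat PF$ is nilpotent, so $\gamma_1$ is a profile of constant
determinant. The displayed equations are (\ref{u_eqs}) with $\lambda=\frac12$.

Let $\tau$ be the permutation matrix exchanging the first and third
coordinates, and put $\gamma_2=\tau\gamma_1\tau$ and $\Phi_2=-\tau\Phi_1\tau$.
This pair satisfies (\ref{v_eqs}) and agrees with $(\gamma_0,H)$ for $s\leq0$.
Lemma~\ref{obstruction} applies with $\kappa=2t'$ and $Q_0=e_{21}+e_{32}$, and
the solution of (\ref{Qstar}) is $Q_*=F^{-1}Q_0F$. Since $[H,Q_0]=-Q_0$,
condition (\ref{test}) says that $t\,[B,Q_0]=0$. But $t>0$ for $u>0$ and
$[B,Q_0]=e_{11}-2e_{22}+e_{33}$.
\end{proof}

We do not know whether Theorem~\ref{six} holds for Lorentzian metrics in
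dimension five. Nor have we decided whether conformal Killing-Yano $p$-forms
with $3\leq p\leq n-3$ propagate when they are neither closed nor coclosed.

\section{Appendix: the collision}\label{appendix}
Here we prove Lemma~\ref{collision}. The Ricci tensor of (\ref{metric}) has no
mixed components ${\mathrm{Ric}}_{ui}$ or ${\mathrm{Ric}}_{vi}$. The others are
\begin{align*}
({\mathrm{Ric}}^i{}_j)&=e^{-\sigma}(P_v+Q_u+P\tr Q+Q\tr P),\\
{\mathrm{Ric}}_{uv}&=-\sigma_{uv}-\tr(P_v+PQ),\\
{\mathrm{Ric}}_{uu}&=-\tr(P_u+P^2)+\sigma_u\tr P,
\end{align*}
together with the counterpart ${\mathrm{Ric}}_{vv}$ of the last. Setting the
first two lines to zero gives a system $w_{uv}=G(w,w_u,w_v)$ for
$w=(\gamma,\sigma)$, with $G$ smooth. Prescribe
$$w(u,0)=(\gamma_1(u),0),\qquad w(0,v)=(\gamma_2(v),0)$$
on the two axes. By Picard iteration~\cite[Chapter~V]{CH}, this characteristic
problem has a smooth solution on a square about the origin, and the solution is
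unique in each quadrant. The plane waves solve the same problem on $v\leq0$ and
on $u\leq0$, respectively, so $w$ agrees with them there.

The contracted Bianchi identity now reduces to
$$\big(\sqrt{|\det\gamma|}\;{\mathrm{Ric}}_{uu}\big)_v=0,\qquad
\big(\sqrt{|\det\gamma|}\;{\mathrm{Ric}}_{vv}\big)_u=0.$$
Since $\gamma_1$ and $\gamma_2$ are profiles, ${\mathrm{Ric}}_{uu}$ vanishes on
$v=0$ and ${\mathrm{Ric}}_{vv}$ vanishes on $u=0$. Hence $g$ is Ricci-flat.
Equations (\ref{transport}) follow from ${\mathrm{Ric}}^i{}_j=0$ and the
identity $P_v-Q_u=2[P,Q]$.

Finally, suppose that $\gamma_0$ is positive definite. Shrink the square so
that $\sigma$, $\gamma$ and $\gamma^{-1}$ are bounded. Along a future-directed
causal curve, $u$ and $v$ are non-decreasing, $u+v$ is increasing, and $|dx|$
is bounded by a constant multiple of $du+dv$. An inextendible such curve must
therefore tend to $\{u=-a\}\cup\{v=-a\}$ in the past and to
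$\{u=a\}\cup\{v=a\}$ in the future, and it crosses $\Sigma$ exactly once.
\qed

\end{document}
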